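# Approximating Robust Equilibria with Memory and Randomisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $(k,t)$-robust equilibria in multiplayer concurrent stochastic games. Their existence is undecidable when strategies use both memory and randomisation, and the known algorithms give up one of the two. We show that both can be kept if an arbitrarily small error is tolerated: the infimum of the $\varepsilon$ for which there is an $\varepsilon$-robust equilibrium with prescribed payoffs is a computable real number. This holds for mean-payoff and for $\omega$-regular objectives, with no stopping assumption, and even when actions are seen only through public signals. We transform the game into a game against an adversary of hidden type. We then approximate what can be guaranteed in that game from inside and from outside, using two rules expressible in the theory of reals. A geometric comparison argument shows that the two approximations meet.

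## 1 Introduction

A distributed protocol should give its participants no reason to leave it, and should protect those who follow it from those who do not. The robust equilibria of Abraham, Dolev, Gonen and Halpern [1] express both requirements. A profile is *$k$-resilient* if no member of a coalition of at most $k$ players gains from a joint deviation. It is *$t$-immune* if a deviation by at most $t$ players does not harm the others.

Brenguier [9] studied this notion in concurrent mean-payoff games. He observed that existence is undecidable for general strategies, and gave algorithms for stationary strategies and for pure strategies. However, protocols typically toss coins and also remember what they have seen. This paper gives an algorithm for such strategies.

**Example.** In each round a client transmits on channel 1 or 2. At the same time a monitor either probes channel 1 or commits to channel 2. The monitor earns 1 if the channels match, and otherwise the client earns 1. After a commitment, the result of that round is repeated forever. This is the Big Match [6]. Each side can secure a mean-payoff arbitrarily close to $1/2$ [6,19], so there are $\varepsilon$-Nash equilibria for every $\varepsilon>0$. Against a pure or a stationary monitor the client can obtain 1. Since the payoffs sum to at most 1, both restrictions exclude all $\varepsilon$-equilibria with $\varepsilon<1/4$.

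Suppose now that several clients choose the channel by a secret vote. An unlikely sequence of channels may be the work of any coalition, or of chance. A single continuation has to answer all these explanations at once.

**Related works and comparison with Nash equilibria.** Exact problems are undecidable already for Nash equilibria [8,20]. Approximate Nash equilibria have been studied for stationary strategies [3]. For general strategies, the closest work is that of Brice, Henzinger and Thejaswini [10]. They approximate constrained Nash equilibria in exponential time in *stopping* games, where every profile terminates almost surely. Our guarantee vectors extend their characteristic vectors to coalitions. Their algorithm truncates the play, which is not possible for long-run objectives.

The deviator game of [9] records who has departed from the prescribed action. With randomised strategies this is no longer observable, and we are led to an adversary of hidden type. Approximation algorithms exist for special cases of that model, including turn-based games with several reachability objectives [4] and multiple-environment MDPs with parity objectives [11]. Ziliotto [23] approximates absorbing games with incomplete information by discretising beliefs. In our setting the players randomise independently, so the sets of guarantees need not be convex and are not determined by a value function on beliefs.

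Several of our tools are borrowed. Promised payoffs come from Abreu, Pearce and Stacchetti [2] and Martin [18]. The treatment of mean-payoffs adapts the semi-algebraic method of Bewley and Kohlberg [5], the counters of Mertens and Neyman [19], and the reduction of several mean-payoffs to weighted sums [12,21]. The convergence proof is modelled on Perron's method and Jensen's lemma for viscosity solutions [13], and on the perturbed test functions of Evans [15].

**Contributions.** We prove that the least error with which a robust equilibrium can be achieved is computable to any precision (Theorem 9), for any number of players and any coalition sizes. Section 2 explains why this error cannot be computed exactly. In Section 3 we reduce the problem to a *hidden-deviator game*. In Section 4 we solve *local games*, which describe what happens near one vector of promised payoffs. This is the only section that depends on the kind of objective. In Section 5 we use local games to improve an inner and an outer approximation. In Section 6 we show that the approximations have the same limit. The termination argument gives no complexity bound, and we leave the complexity open. The longer proofs are in the appendix.

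## 2 Definitions

Vectors are compared coordinatewise, and $u<v$ means strict inequality in every coordinate. We write $\mathbf 1$ for the all-ones vector and $|\cdot|$ for the Euclidean norm. *Definable* means first-order definable in the ordered field of reals. We use two standard facts [7]. Quantifiers can be eliminated effectively. A bounded function of $\lambda\in(0,1)$ that is definable with real parameters has a limit as $\lambda\to0$, and approaches it at rate $O(\lambda^\alpha)$ for some $\alpha>0$.

### 2.1 Concurrent stochastic games

**Concurrent games.** A *game* has finite sets $\mathrm{Stat}$, $\mathrm{Agt}$, $\mathrm{Act}$ and $\mathrm{Sig}$ of states, players, actions and signals, an initial state $s_0$, and a payoff function $f_A$ for each player $A$. An *outcome* is an element $o$ of $O=\mathrm{Sig}\times\mathrm{Stat}$, and $s_o$ denotes its state. When the players choose actions $a\in\mathrm{Act}^{\mathrm{Agt}}$ in state $s$, an outcome $o$ is drawn with rational probability $\mathrm{Tab}(o\mid s,a)$. It is announced, and the game moves to $s_o$.

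The games of [9] are the deterministic ones whose signal is the tuple of actions. With a single signal, actions are invisible.

**Histories and plays.** A *history* is a word $h\in O^*$, and $\mathrm{last}(h)$ is the state it leads to. A *play* is a word in $O^\omega$.

**Payoffs.** A *mean-payoff* is the limit inferior, or the limit superior, of the averages of a weight function $w\colon\mathrm{Stat}\to\mathbb Q$ along the play. A *Muller payoff* assigns a rational number to each possible set of states visited infinitely often. We assume that the payoffs are all mean-payoffs or all Muller payoffs. Both classes are Borel, prefix-independent and closed under negation. Arbitrary $\omega$-regular objectives on states reduce to Muller payoffs by a product with deterministic automata.

**Strategies.** A *strategy* maps each history to a distribution over actions. A *profile* $\sigma$ has one strategy per player, and the players randomise independently. We write $\mathrm{payoff}_A(\sigma)$ for the expectation of $f_A$. In the profile $(\sigma_{-C},\sigma'_C)$, the coalition $C$ has switched to $\sigma'_C$.

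### 2.2 Equilibria notions

Fix integers $k,t\ge0$, a rational $r\ge0$, and rational payoff bounds $\mathrm{lo}_A,\mathrm{hi}_A$.

**Approximate robustness.** A profile $\sigma$ is *$\varepsilon$-robust* if the following hold for all coalitions $C$, deviations $\sigma'_C$ and players $A$:

- if $|C|\le k$ and $A\in C$, then $\mathrm{payoff}_A(\sigma_{-C},\sigma'_C)\le\mathrm{payoff}_A(\sigma)+\varepsilon$;
- if $|C|\le t$ and $A\notin C$, then $\mathrm{payoff}_A(\sigma_{-C},\sigma'_C)\ge\mathrm{payoff}_A(\sigma)-r-\varepsilon$;
- $\mathrm{lo}_A-\varepsilon\le\mathrm{payoff}_A(\sigma)\le\mathrm{hi}_A+\varepsilon$.

For $\varepsilon=0$ and vacuous bounds, these are the $(k,t,r)$-robust equilibria of [9].

**Defect.** The *defect* of $\sigma$ is the least $\varepsilon\ge0$ for which it is $\varepsilon$-robust. We write $\delta^*$ for the infimum of the defects of all profiles.

### 2.3 Undecidability

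**Proposition 1.** *It is undecidable whether $\delta^*=0$, even for $k=1$ and $t=0$.*

*Proof.* The existence of a Nash equilibrium within given payoff bounds is undecidable in stopping games with terminal rewards ([20], see [10]). Terminal rewards are a case of both our payoff classes. In a stopping game, the probability of lasting $n$ rounds tends to 0 uniformly over profiles. Hence payoffs, and therefore the defect, are continuous on the compact space of profiles. So $\delta^*$ is attained, and $\delta^*=0$ exactly when the required equilibrium exists. ∎

## 3 Hidden-Deviator Game

### 3.1 The game

**Hidden-deviator games.** Such a game has states and outcomes as above, a nonempty definable set $X$ of *mixed moves* for Eve, and a finite set $J$ of *types* for Adam. Type $j$ has a finite nonempty set $\mathrm{Act}_j$ of actions and a payoff function $f_j$. In state $s$, the choices $x\in X$ and $a\in\mathrm{Act}_j$ produce outcome $o$ with probability $P_j(o\mid s,x,a)$, a polynomial in $x$ with rational coefficients. The $f_j$ are all mean-payoffs or all Muller payoffs. We fix an integer $W\ge1$ bounding all $|f_j|$ and put $Q=[-W,W]^J$.

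**Guarantees.** A strategy $\sigma\colon O^*\to X$ of Eve does not depend on the type. Its *guarantee* from state $s$ is the vector $V^s(\sigma)$ given by
$$V^s_j(\sigma)=\inf_{\tau\colon O^*\to\mathrm{Act}_j}\mathbb E^{s,\sigma,\tau}_j[f_j].$$
Let $K_s$ be the closure of $\{u\in\mathbb R^J\mid u\le V^s(\sigma)\text{ for some }\sigma\}$. It is downward closed. If $u\in K_s$, then $\max(u,-W\mathbf 1)\in K_s\cap Q$.

Given a concurrent game, let $X$ consist of the tuples of one distribution over actions per player. Eve's strategies are then the profiles. There are two types $(C,A,+)$ and $(C,A,-)$ for each coalition $C$ and player $A$, with payoffs $f_A$ and $-f_A$. These types choose the actions of $C$, while the other actions are drawn independently according to $x$.

**Lemma 2.** *There is a definable non-increasing function $D$ such that $\delta^*=\inf_{u\in K_{s_0}}D(u)$ and $D(u-\varepsilon\mathbf 1)\le D(u)+2\varepsilon$ for all $u$ and $\varepsilon\ge0$.*

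*Proof.* Let $D(u)$ be the maximum of 0 and the following numbers:

- $-u_{C,A,-}-u_{\emptyset,A,+}$, for $|C|\le k$ and $A\in C$;
- $-u_{\emptyset,A,-}-r-u_{C,A,+}$, for $|C|\le t$ and $A\notin C$;
- $\mathrm{lo}_A-u_{\emptyset,A,+}$ and $-u_{\emptyset,A,-}-\mathrm{hi}_A$, for all $A$.

Every deviation is a mixture of deterministic ones, even if the coalition has private memory and shared randomness. So $V_{C,A,+}$ is the worst payoff of $A$ under deviations of $C$, and $-V_{C,A,-}$ is the best. The defect of $\sigma$ is therefore $D(V^{s_0}(\sigma))$. The rest follows because $D$ is continuous and non-increasing. ∎

### 3.2 Promises

Let $\mathcal C_s$ be the definable set of maps $\Delta\colon O\to\mathbb R^J$ for which some $x\in X$ satisfies
$$\sum_oP_j(o\mid s,x,a)\,\Delta_j(o)\ge0\qquad\text{for all }j\in J,\ a\in\mathrm{Act}_j .$$
Each inequality is homogeneous and involves one coordinate. This gives the following *scaling property*: if $\Delta\in\mathcal C_s$ and $\Lambda$ is a positive diagonal matrix, then $\Lambda\Delta\in\mathcal C_s$.

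**Promise trees.** A *promise tree* from $(s,u)$ is a map $U\colon O^*\to\mathbb R^J$ that is bounded above, has value $u$ at the root, and satisfies two conditions:

1. $(U(ho)-U(h))_{o\in O}\in\mathcal C_{\mathrm{last}(h)}$ for every history $h$;
2. $\liminf_nU_j(\pi_{\le n})\le f_j(\pi)$ for every play $\pi$ and type $j$.

Lowering the value at the root preserves these conditions.

**Lemma 3.** *All values $U(h)$ of a promise tree lie in $K_{\mathrm{last}(h)}$. Conversely, if $u\in K_s$ and $\varepsilon>0$, there is a promise tree from $(s,\max(u-\varepsilon\mathbf 1,-W\mathbf 1))$ with values in $Q$.*

## 4 Local Games

Near the boundary of $K_s$ we will summarise a promise by one number, its height. This leads to deterministic games with finitely many states.

**Local games.** A *local game* $(R,M)$ consists of a nonempty set $R\subseteq\mathrm{Stat}$ and sets $M_s\subseteq\mathbb R^O$ for $s\in R$, definable with real parameters. In state $s$, Eve chooses $m\in M_s$, and then Adam chooses an outcome $o$ with $s_o\in R$. The *height*, initially 0, changes by $m(o)$, and the next state is $s_o$. A player with no available choice is *stuck*.

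**Control.** Eve *controls* a set $\Omega$ of plays if, for every $\eta>0$ and every initial state in $R$, she has a strategy ensuring that:

- she is never stuck, and the height stays below $\eta$;
- every infinite play whose height is bounded below belongs to $\Omega$.

Control by Adam is defined symmetrically. He is never stuck, the height stays above $-\eta$, and every infinite play whose height is bounded above belongs to $\Omega$.

For $v\in\mathbb R^J$, let $\Omega_v=\{\pi\mid f_j(\pi)\ge v_j\text{ for all }j\}$. For $\gamma>0$, let $M^\gamma_s$ be the set of $m\in M_s$ such that $m(o)<\gamma$ whenever $s_o\in R$.

**Proposition 4.** *There are conditions $\mathrm{Win}_\exists(R,M,v)$ and $\mathrm{Win}_\forall(R,M,v)$ with the following properties.*

1. *Both are effectively definable, uniformly in $v$ and in the parameters of $M$. Enlarging the sets $M_s$ preserves $\mathrm{Win}_\exists$, and shrinking them preserves $\mathrm{Win}_\forall$.*
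2. *Let $\varepsilon>0$. If $\mathrm{Win}_\exists(R,M,v)$ holds, Eve controls $\Omega_{v-\varepsilon\mathbf 1}$. If $\mathrm{Win}_\forall(R,M,v)$ holds, Adam controls the complement of $\Omega_{v+\varepsilon\mathbf 1}$.*
3. *If $v<v'$ and $\mathrm{Win}_\exists(R,M,v)$ fails, then $\mathrm{Win}_\forall(R',M^\gamma,v')$ holds for some nonempty $R'\subseteq R$ and some $\gamma>0$.*

We now define the conditions. Their properties are proved in Appendix B.

### 4.1 Mean-payoff objectives

Let $\xi,b\in\mathbb R^R$. We call $b$ an *Eve-potential* for $\xi$ if each $s\in R$ has a move $m\in M_s$ such that
$$m(o)\le\xi(s)+b(s_o)-b(s)\qquad\text{whenever }s_o\in R.$$
We call it an *Adam-potential* if, for all $s\in R$ and $m\in M_s$, some $o$ with $s_o\in R$ satisfies $m(o)\ge\xi(s)+b(s_o)-b(s)$. A player *sustains* $\xi$ if, for every $\mu>0$ and all small enough $\lambda>0$, that player has a potential for $\lambda\xi$ of norm at most $\mu$.

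Let $\Theta$ be the compact set of probability vectors on $J$ whose support contains at most one limsup type. Write $w(s)\in\mathbb Q^J$ for the vector of weights, and put $\xi_{\theta,v}(s)=\theta\cdot(w(s)-v)$. Then $\mathrm{Win}_\exists$ says that Eve sustains $\xi_{\theta,v}$ for every $\theta\in\Theta$. The condition $\mathrm{Win}_\forall$ says that Adam sustains $\xi_{\theta,v}$ for some $\theta\in\Theta$.

### 4.2 Muller objectives

The *corridor game* is the local game started at some height in $[-1,0]$. Eve wins if the height falls below $-1$, and Adam wins if it rises above 0. A stuck player loses. Any other play is won by Eve if and only if it lies in $\Omega_v$.

Let $e(s)$ be the supremum of the initial heights from which Eve wins in state $s$, with $e(s)=-1$ if there are none. Then $\mathrm{Win}_\exists$ says that $e\equiv0$, and $\mathrm{Win}_\forall$ says that $e\equiv-1$.

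## 5 Inner and Outer Approximations

We maintain definable families $Y=(Y_s)$ and $Z=(Z_s)$ such that
$$Y_s\subseteq K_s\qquad\text{and}\qquad K_s\cap Q\subseteq Z_s\subseteq Q.\tag{$*$}$$
A *chart* $(B,\varphi,\eta)$ consists of an open ellipsoid $B\subseteq\mathbb R^J$, a polynomial $\varphi$ of degree at most two, and a number $\eta\in(0,1]$. Fix a chart and a nonempty set $R\subseteq\mathrm{Stat}$.

**Inner rule.** Let $M^Y_s$ be the set of $m\in\mathbb R^O$ with the following property. For every $u\in B\setminus Y_s$ with $\varphi(u)<\eta$, there is $\Delta\in\mathcal C_s$ such that each outcome $o$ satisfies one of these conditions:

- $u+\Delta(o)\in Y_{s_o}$;
- $s_o\in R$, $u+\Delta(o)\in B$, and $\varphi(u+\Delta(o))\le\varphi(u)+m(o)$.

If $\mathrm{Win}_\exists(R,M^Y,v)$ holds for some $v$ that is above every point of $B$, the rule adds $\{u\in B\mid\varphi(u)<\eta\}$ to $Y_s$ for each $s\in R$.

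**Outer rule.** Let $\bar\varphi$ equal $\varphi$ on $B$ and $-1$ elsewhere. Take any $u\in B\cap Z_s$ with $\varphi(u)>-\eta$, and any $\Delta\in\mathcal C_s$ with $u+\Delta(o)\in Z_{s_o}$ for all $o$. They define the move
$$m(o)=\bar\varphi(u+\Delta(o))-\varphi(u).$$
Let $M^Z_s$ be the set of all such moves. It does not depend on $R$.

If $\mathrm{Win}_\forall(R,M^Z,v)$ holds for some $v$ that is strictly below every point of the closure $\overline B$, the rule removes $\{u\in B\mid\varphi(u)>-\eta\}$ from $Z_s$ for each $s\in R$.

**Lemma 5.** *Both rules preserve $(*)$.*

**The iteration.** We treat all subsets $I\subseteq J$ in parallel, each with the game restricted to the types in $I$. We write $u_{-j}$ for $u$ without its $j$-th coordinate. Start from $Y^{0,I}_s=(-\infty,-W]^I$ and $Z^{0,I}_s=[-W,W]^I$. For $I=\emptyset$ both sets are a single point and never change. For other $I$, one stage does the following.

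- To $Y^{n,I}_s$, add everything that some instance of the inner rule adds. Also add each $u$ for which some $j\in I$ has $u_j\le-W$ and $u_{-j}\in Y^{n,I\setminus\{j\}}_s$. The set $Y^{n+1,I}_s$ is the closure of the downward closure of the result.
- From $Z^{n,I}_s$, remove everything that some instance of the outer rule removes. Also remove each $u$ for which some $j\in I$ has $u_{-j}\notin Z^{n,I\setminus\{j\}}_s$. The result is $Z^{n+1,I}_s$.

An instance of a rule is given by $R$ and finitely many real parameters. So Proposition 4(1) lets us compute formulas for all these sets. They satisfy $(*)$, by Lemma 5 and because a promise of $-W$ is always kept. The sets $Z^{n,I}_s$ are compact, since only open sets are removed.

## 6 Convergence

### 6.1 Contact between the approximations

Suppose a gap remains between the limits of the two sequences. We will translate and rescale the outer limit until it touches the inner one from inside. The next lemma says that this can be done with a single point of contact, and with one quadratic surface that separates the sets in *all* the states where contact occurs.

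**Lemma 6.** *Let $J\neq\emptyset$. Let the sets $Y_s\subseteq(-\infty,W]^J$ be closed and downward closed, and let the sets $Z_s\subseteq Q$ be nonempty and compact. Assume that*

(F) *replacing any one coordinate of a point of $Z_s$ by $-W$ gives a point of $Y_s$.*

*Suppose $Z_s\not\subseteq Y_s$ for some $s$. Then there are points $y<z$, a nonempty set $R\subseteq\mathrm{Stat}$, a positive diagonal matrix $\Lambda$, a number $\kappa>0$, and a polynomial $q$ of degree at most two with $q(0)=0$ and $\nabla q(0)>0$, such that:*

(a) *for $s\in R$, we have $z\in Z_s$ and $y\notin\operatorname{int}Y_s$;*

(b) *for $s\in R$ and all small enough $d$,*
$$y+d\notin\operatorname{int}Y_s\ \Rightarrow\ q(d)\ge\kappa|d|^2,\qquad z+\Lambda^{-1}d\in Z_s\ \Rightarrow\ q(d)\le-\kappa|d|^2;$$

(c) *if $z+\Lambda^{-1}d\in Z_s$, and if $s\notin R$ or $d\ne0$, then $y+d\in\operatorname{int}Y_s$.*

Fix a set of types and drop it from the notation. Let $Y_s$ be the closure of $\bigcup_nY^n_s$, and let $Z_s=\bigcap_nZ^n_s$. Suppose Lemma 6 applies to these sets. For $\rho>0$, define
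$$B=\{y+d:|d|<2\rho\},\qquad\varphi(y+d)=q(d),$$
$$B'=\{z+\Lambda^{-1}d:|d|<\rho\},\qquad\varphi'(z+\Lambda^{-1}d)=q(d)+\tfrac\kappa2|d|^2 .$$
The scaling property allows Eve to copy near $y$ every move that she has near $z$.

**Lemma 7.** *For every small enough $\rho$, there are $\eta\in(0,1]$ and $n$ such that $M^{Z^n}_s\subseteq M^{Y^n}_s$ for all $s\in R$. Here $M^{Z^n}$ uses the chart $(B',\varphi',\eta)$, and $M^{Y^n}$ uses $R$ and the chart $(B,\varphi,\eta)$.*

### 6.2 The algorithm

**Theorem 8.** *Given a hidden-deviator game with mean-payoffs or Muller payoffs, and a rational $\varepsilon>0$, one can compute definable sets $\widehat Y_s$ such that $\widehat Y_s\subseteq K_s\subseteq\widehat Y_s+\varepsilon\mathbf 1$ for all states $s$.*

*Proof.* We first show that the limits satisfy $Z_s\subseteq Y_s$, by induction on the set of types. The empty set is trivial. For a nonempty set, the induction hypothesis and the two clauses of the iteration involving $u_{-j}$ give (F).

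Suppose that the inclusion fails, and apply Lemma 6. Since $y<z$, we can choose $\rho$ small enough for (b) to hold on $|d|\le2\rho$, for Lemma 7 to apply, and for there to be vectors $v<v'$ with $v$ above $B$ and $v'$ strictly below $\overline{B'}$. Take $\eta$ and $n$ from Lemma 7, and write $M=M^{Z^n}$.

Assume first that $\mathrm{Win}_\exists(R,M,v)$ holds. Then so does $\mathrm{Win}_\exists(R,M^{Y^n},v)$. As $\varphi(y)=0$, the inner rule adds a neighbourhood of $y$ to $Y^n_s$ for $s\in R$. This contradicts (a).

Otherwise, Proposition 4(3) gives $R'\subseteq R$ and $\gamma>0$ such that $\mathrm{Win}_\forall(R',M^\gamma,v')$ holds. By (b), we have $\varphi'\le0$ on $Z_s\cap\overline{B'}$ for $s\in R$. By compactness, there is $n'\ge n$ such that $\varphi'<\gamma/2$ on $Z^{n'}_s\cap B'$ for all $s\in R$. For the chart $(B',\varphi',\min(\eta,\gamma/2))$, every move of $M^{Z^{n'}}_s$ then belongs to $M^\gamma_s$. So the outer rule applies to $R'$ at stage $n'$. As $\varphi'(z)=0$, it removes $z$ from $Z^{n'}_s$ for $s\in R'$. This also contradicts (a), and the inclusion is proved.

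The algorithm runs the iteration until $Z^n_s\subseteq Y^n_s+\varepsilon\mathbf 1$ for all $s$, which is a decidable test, and returns $\widehat Y=Y^n$.

It terminates. Indeed, since $Z_s\subseteq Y_s$, the compact set $Z_s-\varepsilon\mathbf 1$ has a compact neighbourhood inside $\operatorname{int}Y_s$. For large $n$, this neighbourhood contains $Z^n_s-\varepsilon\mathbf 1$. It is also contained in $Y^n_s$ for large $n$, because the sets $Y^n_s$ are increasing and downward closed.

Finally, if $u\in K_s$, then $u\le\max(u,-W\mathbf 1)\in Z^n_s$. Hence $u-\varepsilon\mathbf 1\in Y^n_s$. ∎

**Theorem 9.** *There is an algorithm that takes a concurrent stochastic game with mean-payoffs or Muller payoffs, parameters $k,t,r$, payoff bounds and a rational $\varepsilon>0$, and returns a rational within $\varepsilon$ of $\delta^*$.*

*In particular, for rationals $0\le\varepsilon_1<\varepsilon_2$, one can distinguish the games that have an $\varepsilon_1$-robust profile from those that have no $\varepsilon_2$-robust profile. The problem whether $\delta^*=0$ is co-recursively enumerable.*

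*Proof.* Apply Theorem 8 with precision $\varepsilon/4$. By Lemma 2, the infimum of $D$ over $\widehat Y_{s_0}$ lies in $[\delta^*,\delta^*+\varepsilon/2]$. This infimum is definable, so it can be approximated to within $\varepsilon/2$. The other claims follow by taking $\varepsilon$ small enough. ∎

## References

1. I. Abraham, D. Dolev, R. Gonen, J. Halpern. Distributed computing meets game theory: robust mechanisms for rational secret sharing and multiparty computation. *PODC*, 2006.
2. D. Abreu, D. Pearce, E. Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58, 1990.
3. A. Asadi, L. Brice, K. Chatterjee, K. S. Thejaswini. ε-stationary Nash equilibria in multi-player stochastic graph games. arXiv:2508.15356, 2025.
4. P. Ashok, K. Chatterjee, J. Křetínský, M. Weininger, T. Winkler. Approximating values of generalized-reachability stochastic games. *LICS*, 2020.
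5. T. Bewley, E. Kohlberg. The asymptotic theory of stochastic games. *Math. Oper. Res.* 1, 1976.
6. D. Blackwell, T. S. Ferguson. The big match. *Ann. Math. Statist.* 39, 1968.
7. J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
8. P. Bouyer, N. Markey, D. Stan. Mixed Nash equilibria in concurrent terminal-reward games. *FSTTCS*, 2014.
9. R. Brenguier. Robust equilibria in mean-payoff games. *FoSSaCS*, 2016. arXiv:1311.7683.
10. L. Brice, T. A. Henzinger, K. S. Thejaswini. Algorithms for equilibria in concurrent stopping games. arXiv:2607.24219, 2026.
11. K. Chatterjee, L. Doyen, J.-F. Raskin, O. Sankur. The value problem for multiple-environment MDPs with parity objective. arXiv:2504.15960, 2025.
12. K. Chatterjee, Y. Velner. Hyperplane separation technique for multidimensional mean-payoff games. *CONCUR*, 2013.
13. M. G. Crandall, H. Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. *Bull. AMS* 27, 1992.
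14. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.
15. L. C. Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. *Proc. Roy. Soc. Edinburgh A* 111, 1989.
16. Y. Gurevich, L. Harrington. Trees, automata, and games. *STOC*, 1982.
17. D. A. Martin. Borel determinacy. *Ann. of Math.* 102, 1975.
18. D. A. Martin. The determinacy of Blackwell games. *J. Symbolic Logic* 63, 1998.
19. J.-F. Mertens, A. Neyman. Stochastic games. *Int. J. Game Theory* 10, 1981.
20. M. Ummels, D. Wojtczak. The complexity of Nash equilibria in stochastic multiplayer games. *Log. Methods Comput. Sci.* 7, 2011.
21. Y. Velner, K. Chatterjee, L. Doyen, T. A. Henzinger, A. Rabinovich, J.-F. Raskin. The complexity of multi-mean-payoff and multi-energy games. *Inf. Comput.* 241, 2015.
22. I. Walukiewicz. Monadic second-order logic on tree-like structures. *Theoret. Comput. Sci.* 275, 2002.
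23. B. Ziliotto. Mertens conjectures in absorbing games with incomplete information. arXiv:2106.09405.

## A Appendix for Section 3

### Proof of Lemma 3

Given a promise tree, let Eve play at each history a mixed move that witnesses condition 1. Against any strategy of type $j$, the process $U_j$ is a submartingale bounded above. It converges almost surely, and the expectation of its limit is at least $u_j$. By condition 2, $\mathbb E[f_j]\ge u_j$. So $u\in K_s$. By prefix-independence, the same argument applies to every subtree.

The converse is Martin's argument [18], which we include for completeness. Fix $\sigma$ with $V^s(\sigma)>u-\varepsilon\mathbf 1$. We build each coordinate $U_j$ separately, always using the mixed moves of $\sigma$. Let $v=\max(u_j-\varepsilon,-W)$. If $v=-W$, take $U_j$ constant. Otherwise $v<V^s_j(\sigma)$.

Consider the following game of perfect information. A position carries a history $h$ and a number $c(h)$, initially $v$. Eve chooses numbers $c(ho)\in[-W,W]$ such that
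$$c(h)\le\sum_oP_j(o\mid\mathrm{last}(h),\sigma(h),a)\,c(ho)\qquad\text{for all }a\in\mathrm{Act}_j .$$
Adam then chooses $o$. Eve wins if $\liminf c\le f_j$. Borel games are determined for arbitrary sets of moves [17], and a winning strategy for Eve gives the required $U_j$.

Suppose instead that Adam has a winning strategy. He never moves to the value $-W$, since Eve could stay there and win. At a position consistent with his strategy, let $\underline c(o)$ be the infimum of $c(ho)$ over the legal moves that he answers with $o$. Put $\underline c(o)=W$ if there are none.

Some action $a$ makes the expectation of $\underline c$ at most $c(h)$. Otherwise $\max(\underline c-\delta,-W)$ would be a legal move for small $\delta>0$. Adam's answer $o$ to it would have value $-W$ or a value below $\underline c(o)$, and both are impossible. Let $\tau(h)$ be such an action.

Fix $\delta>0$. For each $o$ that Adam ever answers, continue from a consistent position with $c(ho)\le\underline c(o)+\delta2^{-|h|}$. For any other $o$, set $c=W$ on the whole subtree and choose $\tau$ arbitrarily there. Under $\tau$, the process $c(h)+2\delta2^{-|h|}$ is a bounded supermartingale, and $f_j\le\liminf c$ on every play. Hence $V^s_j(\sigma)\le v+2\delta$, which is false for small $\delta$. ∎

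## B Appendix for Section 4

### B.1 Proof of Proposition 4 for mean-payoffs

We need a version of the Mertens–Neyman counter with several coordinates.

**Lemma 10.** *Let $\alpha,\varepsilon\in(0,1]$, let $\lambda_0,\eta>0$, and let $L\ge1$. There is a schedule that reads vectors $y_0,y_1,\ldots\in[-L,L]^J$ one at a time, cuts time into finite blocks, and selects $\theta\in\Theta$ and $\lambda\in(0,\lambda_0]$ at the start of each block, with the following property.*

*Suppose that $H_0=0$ and that every initial segment $[n',n)$ of a block satisfies*
$$H_n-H_{n'}\le\lambda\sum_{n'\le i<n}\theta\cdot y_i+\lambda^\alpha .$$
*Then $H_n<\eta$ for all $n$, and this uses the hypothesis only up to time $n$. If $(H_n)$ is also bounded below, then the averages of the $j$-th coordinates of the $y_i$ have liminf at least $-2\varepsilon$ for each liminf type $j$, and limsup at least $-2\varepsilon$ for each limsup type $j$.*

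*Proof.* Let $N$ be large. Each liminf type has a permanent account with initial balance $N$. The limsup types take turns cyclically. The $i$-th turn opens an account for its type $j$, with balance $2^iN$. The account is closed at the first end of a block at which the average of coordinate $j$ since time 0 is at least $-2\varepsilon$, and the next turn then starts.

Step $n$ adds $(y_n)_j+\varepsilon$ to each open balance $c_j$. At the end of a block, any balance below $N/2$ is *refilled* to $N$.

At the start of a block, let $c\ge N/2$ be the least open balance. Define $\lambda$ and $\theta\in\Theta$ by $\lambda\theta_j=\alpha c_j^{-\alpha-1}$ for open accounts, and $\theta_j=0$ for the other types. Give the block length $T=\lceil\zeta c\rceil$, where $\zeta=\varepsilon/(32(L+1)^2)$. For large $N$ we have $T\le2\zeta c$ and $\lambda\le\lambda_0$.

Let $\Psi=\sum c_j^{-\alpha}$, summed over the open accounts. During the block, $c_j$ changes by at most $(L+1)T\le c_j/2$. So the second-order remainder in Taylor's formula for $c_j^{-\alpha}$ is at most
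$$8\lambda\theta_j(L+1)^2T^2/c_j\le\tfrac\varepsilon2\lambda\theta_jT .$$
Over the block, $\Psi$ therefore changes by at most $-\lambda\sum_i\theta\cdot y_i-\frac\varepsilon2\lambda T$. Now $\lambda T$ has order $c^{-\alpha}$, whereas $\lambda^\alpha=O(c^{-\alpha-\alpha^2})$. For large $N$ it follows that $H+\Psi$ does not increase over a block.

Closing an account lowers $\Psi$. A refill lowers it by at least $(2^\alpha-1)N^{-\alpha}$. All openings together add $O(N^{-\alpha})$. Within a block, $H$ rises by at most $\lambda LT+\lambda^\alpha=O(N^{-\alpha})$. Thus at all times
$$H\le O(N^{-\alpha})-(2^\alpha-1)N^{-\alpha}\cdot(\text{number of refills so far}),$$
which is less than $\eta$ for large $N$.

If $H$ is bounded below, there are finitely many refills. Balances are always positive, so an account that stays open forever has liminf average at least $-\varepsilon$. This proves the claim for liminf types. It also shows that every turn ends, which proves the claim for limsup types. ∎

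**Property 1** is immediate from the definitions.

**Property 2.** Assume $\mathrm{Win}_\exists$, let $\varepsilon\in(0,1]$, and put $y(s)=w(s)-v+\varepsilon\mathbf 1$. By compactness there is a finite set $\Theta_0\subseteq\Theta$ such that every $\theta\in\Theta$ has some $\theta'\in\Theta_0$ with $\xi_{\theta',v}\le\theta\cdot y$.

For each $\theta'\in\Theta_0$, the infimum of the norms of Eve-potentials for $\lambda\xi_{\theta',v}$ is definable in $\lambda$ and tends to 0. So there are $\alpha\in(0,1]$ and $\lambda_0>0$ such that potentials of norm at most $\lambda^\alpha/2$ exist for all $\theta'\in\Theta_0$ and $\lambda\le\lambda_0$. An Eve-potential for $\xi$ is also one for any larger $\xi$.

Eve follows the schedule of Lemma 10, with $y_n$ the value of $y$ at the $n$-th state. In each block she plays the moves given by such a potential for $\lambda\,\theta\cdot y$. The potential terms telescope, so the height satisfies the hypothesis of the lemma. Hence she controls $\Omega_{v-3\varepsilon\mathbf 1}$.

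Assume $\mathrm{Win}_\forall$, witnessed by $\theta$. In the same way, Adam applies Lemma 10 to the negated height, with the single liminf coordinate $-\xi_{\theta,v}$. He keeps the height above $-\eta$. If it is bounded above, the limsup of the averages of $\theta\cdot w$ is at most $\theta\cdot v+2\varepsilon$. This limsup is at least $\sum_j\theta_jf_j$, because the support of $\theta$ contains at most one limsup type. So the play is not in $\Omega_{v+3\varepsilon\mathbf 1}$. Since $\varepsilon$ is arbitrary, Property 2 follows.

**Property 3.** Suppose that Eve does not sustain $\xi_{\theta,v}$, and let $\xi=\xi_{\theta,v'}<\xi_{\theta,v}$. For $b\in[-1,0]^R$, put
$$T_\lambda(b)(s)=\lambda\xi(s)+\sup_{m\in M_s}\ \min_{o:\,s_o\in R}\big(b(s_o)-m(o)\big),$$
with $\sup\emptyset=-\infty$ and $\min\emptyset=+\infty$. Clipping the values to $[-1,0]$ gives a monotone map on $[-1,0]^R$. Its greatest fixed point $b_\lambda$ is definable in $\lambda$, so it has a limit $b_0$ as $\lambda\to0$.

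Suppose $b_0=0$. Then for small $\lambda$ we have $b_\lambda>-\mathbf 1$, and hence $T_\lambda(b_\lambda)\ge b_\lambda$. So $b_\lambda$ is an Eve-potential for the strictly larger $\lambda\xi_{\theta,v}$. This contradicts the choice of $\theta$.

Thus $b_*=\min_sb_0(s)$ is negative. Let $R'$ be the set where this minimum is attained, and choose $\gamma>0$ with $b_0>b_*+\gamma$ on $R\setminus R'$. For small $\lambda$ and $s\in R'$ we have $b_\lambda(s)<0$, and hence $T_\lambda(b_\lambda)(s)\le b_\lambda(s)$. So every $m\in M_s$ has an outcome $o$ with $s_o\in R$ and
$$m(o)\ge\lambda\xi(s)+b_\lambda(s_o)-b_\lambda(s).$$
If $s_o\notin R'$, the right-hand side exceeds $\gamma$ for small $\lambda$, so $m\notin M^\gamma_s$. Therefore the restriction of $b_\lambda-b_*$ to $R'$ is an Adam-potential for $\lambda\xi$ in $(R',M^\gamma)$. It tends to 0, as required. ∎

### B.2 Proof of Proposition 4 for Muller payoffs

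The corridor game is determined [17]. In each state, Eve's winning heights are downward closed, since she can copy a strategy from a greater height. So she wins below $e(s)$, and Adam wins above $e(s)$.

**Property 1.** Monotonicity is clear. As $v$ varies, $\Omega_v$ takes finitely many values, each on a definable set of vectors. Fix one of them. A latest appearance record [16] turns the corridor game into a parity game whose positions consist of a finite component and a height.

On any arena, the winning region of a parity game is a finite nesting of least and greatest fixed points of a union of controllable-predecessor sets, one for each priority [14,22]. Here the priorities depend only on the finite component. The predecessor operator preserves the families of downward closed subsets of $[-1,0]$. These families are closed under arbitrary unions and intersections, so all the fixed points can be taken among them.

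Such a family is described by finitely many reals and bits, and the predecessor operator is definable on these descriptions. Being the least or the greatest fixed point of a definable map is a first-order condition. By induction on the nesting, $e$ is effectively definable.

**Property 2.** Suppose $e\equiv0$, and let $0<\eta'<\min(\eta,1/2)$. Eve plays a winning strategy of the corridor game as if the height were $-\eta'$. She restarts in the same way whenever this virtual height falls below $-1$. The true height never exceeds $\eta'$, and it drops by at least $1/2$ between restarts. If it is bounded below, there are finitely many restarts, so a suffix of the play lies in $\Omega_v$. Hence she controls $\Omega_v$. Symmetrically, if $e\equiv-1$, Adam controls the complement of $\Omega_v$.

**Property 3.** Suppose $e_*=\min_se(s)<0$, and let $R'$ be the set where this minimum is attained. Choose $\gamma>0$ such that $e_*+2\gamma$ is negative and less than $e(s)$ for all $s\in R\setminus R'$. Consider the corridor game of $(R',M^\gamma)$ from a height $H>-1$, and take $0<\eta<\min(\gamma,H+1)$.

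Adam follows a winning strategy of the original corridor game from the virtual height $e_*+\eta$. He restarts in the same way whenever the virtual height exceeds $e_*+\gamma$. He visits only positions that are winning for him, so the virtual height is always at least $e(s)\ge e_*$, where $s$ is the current state. Moves in $M^\gamma$ keep it below $e_*+2\gamma$. Therefore the play stays in $R'$.

The true height never falls below $H-\eta>-1$, and it gains more than $\gamma-\eta$ between restarts. So either Eve gets stuck, or the true height eventually exceeds 0, or the play lies outside $\Omega_v\supseteq\Omega_{v'}$. Adam wins in each case, so $\mathrm{Win}_\forall(R',M^\gamma,v')$ holds. ∎

## C Appendix for Section 5

### Proof of Lemma 5

**Inner rule.** Let $s\in R$, let $u\in B$ with $\varphi(u)<\eta$, and let $\varepsilon>0$. Eve follows a strategy that controls $\Omega_{v-\varepsilon\mathbf 1}$ and keeps the height below $\eta-\varphi(u)$.

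We define vectors $u(h)$, starting from $u$, and stop a branch as soon as $u(h)\in Y_{\mathrm{last}(h)}$. Until then we maintain
$$\mathrm{last}(h)\in R,\qquad u(h)\in B,\qquad\varphi(u(h))\le\varphi(u)+\text{height}<\eta .$$
Eve's move $m\in M^Y_{\mathrm{last}(h)}$ supplies some $\Delta$ for the point $u(h)$. Setting $u(ho)=u(h)+\Delta(o)$ either stops the branch or preserves the invariant.

Put $U(h)=u(h)-\varepsilon\mathbf 1$. Where a branch stops, attach a promise tree from $(\mathrm{last}(h),U(h))$ that is bounded above by $W\mathbf 1$. One exists by Lemma 3, since $Y\subseteq K$.

On a play that never stops, the height is bounded below because $\varphi$ is bounded on $B$. Hence $f_j\ge v_j-\varepsilon\ge U_j$ along that play, for all $j$. So $U$ is a promise tree and $u-\varepsilon\mathbf 1\in K_s$. As $K_s$ is closed, $u\in K_s$.

**Outer rule.** Suppose that a removed point belongs to $K_s\cap Q$, with $s\in R$. The removed set is open. So Lemma 3 gives a promise tree $U$ with values in $Q$ whose root $u$ lies in $B$ and satisfies $\varphi(u)>-\eta$. By Lemma 3 and $(*)$, every $U(h)$ lies in $Z_{\mathrm{last}(h)}$.

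Choose $\varepsilon>0$ such that $v+\varepsilon\mathbf 1$ is below $B$. Adam follows a strategy that controls the complement of $\Omega_{v+\varepsilon\mathbf 1}$ and keeps the height above $-\eta-\varphi(u)$. Eve plays the moves of $M^Z$ defined by the tree. By induction along the play,
$$\bar\varphi(U(h))=\varphi(u)+\text{height}>-\eta\ge-1 .$$
Hence $U(h)\in B$, and the next move of the tree is again in $M^Z$.

The play $\pi$ is thus infinite and has bounded height. So some type $j$ satisfies $f_j(\pi)<v_j+\varepsilon\le\liminf_nU_j(\pi_{\le n})$. This contradicts the definition of a promise tree. ∎

## D Appendix for Section 6

### D.1 Proof of Lemma 6

**A smoothed gap.** Since the $Y_s$ are closed, there are a state $\bar s$, a point $\bar z\in Z_{\bar s}$ and $\omega\in(0,1]$ such that $\bar y=\bar z-\omega\mathbf 1\notin Y_{\bar s}$. Choose $\beta\ge1$ with $(\ln|J|)/\beta\le\omega/8$, and put $\varepsilon=\omega/(8W^2)$. Define
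$$\psi(d)=-\frac1\beta\ln\sum_j\exp(-\beta d_j),\qquad\Phi(z)_j=z_j+\varepsilon z_j^2 .$$
The function $\psi$ has positive partial derivatives, and its Hessian has norm at most $\beta$. It also satisfies
$$\psi(d+\mu\mathbf 1)=\psi(d)+\mu,\qquad\min_jd_j-\omega/8\le\psi(d)\le\min_jd_j .$$

Let $N_s=[-5W,5W]^J\setminus\operatorname{int}Y_s$, which is compact and nonempty. Put
$$g_s(u)=\max_{y\in N_s}\psi(u-y),\qquad\bar g_s(u)=\max_{z\in Z_s}\psi(\Phi(z)-u),\qquad F=\max_s\,(g_s+\bar g_s).$$
The functions $g_s+\frac\beta2|\cdot|^2$ and $F+\beta|\cdot|^2$ are convex.

The function $F$ is invariant under adding multiples of $\mathbf 1$, and it tends to $-\infty$ as $\max_ju_j-\min_ju_j\to\infty$. It therefore attains its maximum at some point $u^*$, and $F(u^*)\ge F(\bar y)\ge3\omega/4$.

**A generic near-maximum.** Let $\nu\in(0,\omega/8]$ be a small number, to be fixed later. The constants in $O(\cdot)$ will not depend on $\nu$. For each $c$ with $|c-u^*|\le1$, take a maximiser $u_1$ of $F-\nu|\cdot-c|^2$, and put $\ell=2\nu(u_1-c)$. Comparison with $u^*$ gives $|u_1-c|\le1$ and $F(u_1)\ge F(u^*)-\nu$. In particular $|\ell|\le2\nu$. For all vectors $e$,
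$$-\beta|e|^2\le F(u_1+e)-F(u_1)-\ell\cdot e\le\nu|e|^2.\tag{1}$$
The upper bound expresses maximality. The lower bound follows from it and the convexity of $F+\beta|\cdot|^2$.

The points $u_1$ obtained in this way do not form a null set, as in Jensen's lemma. Indeed, (1) shows that $u_1$ determines $\ell$. Take two such pairs $(u_1,\ell)$ and $(u_1',\ell')$, and any $e$ with $|e|=|u_1-u_1'|$. Estimating $F(u_1'+e)-F(u_1')$ by (1) at both points gives $|(\ell-\ell')\cdot e|\le6\beta|e|^2$. So $c=u_1-\ell/(2\nu)$ is a Lipschitz function of $u_1$, and its image is a ball.

By Alexandrov's theorem [13, Theorem A.2], a function that becomes convex after adding a quadratic has a second-order Taylor expansion almost everywhere. Moreover, almost every point of a set $\{g_s=g_{s'}\}$ is a Lebesgue density point of it. At such a point the two expansions agree if they exist, since their difference is a polynomial of degree at most two that is $o(|e|^2)$ on a set of density one.

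We can thus choose $u_1$ so that every $g_s$ has a second-order expansion at $u_1$, and so that any two of these functions with the same value at $u_1$ have the same expansion.

**The points of contact.** Take a state $\hat s$ and points $y\in N_{\hat s}$ and $z\in Z_{\hat s}$ that attain $F(u_1)$. Then
$$\min_j(\Phi(z)_j-y_j)\ge F(u_1)\ge5\omega/8 .$$
Since $\Phi(z)-z\le(\omega/8)\mathbf 1$, we get $y<z$. If some $y_j$ were less than $-W$, then (F) would put $y$ in $\operatorname{int}Y_{\hat s}$. So $y\in Q$.

Let $R=\{s\mid z\in Z_s\text{ and }y\notin\operatorname{int}Y_s\}$. It contains $\hat s$, and (a) holds.

The points at which we differentiate $\psi$ below lie in a bounded set that does not depend on $\nu$. On this set all partial derivatives of $\psi$ are at least some $c_0>0$. Put $\kappa=c_0\varepsilon/16$ and $p=\nabla\psi(u_1-y)$, and define
$$\Lambda_1=\operatorname{diag}(1+2\varepsilon z_j),\qquad\Lambda=\operatorname{diag}(1-\ell_j/p_j)\,\Lambda_1 .$$
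For small $\nu$, the diagonal entries of $\Lambda$ lie in $[1/2,2]$.

Let $s$ be any state and let $z'\in Z_s$. Write $e=\Lambda_1(z'-z)$ and $d=\Lambda(z'-z)$. Then
$$p\cdot(e-d)=\ell\cdot e,\qquad|e-d|=O(\nu)|d| .$$
The vector $\Phi(z')-(u_1+e)$ exceeds $\Phi(z)-u_1$ by exactly $\varepsilon(z'_j-z_j)^2$ in coordinate $j$. Hence
$$\bar g_s(u_1+e)\ge\bar g_{\hat s}(u_1)+c_0\varepsilon|z'-z|^2\ge\bar g_{\hat s}(u_1)+4\kappa|d|^2 .$$
Together with (1), this gives
$$g_s(u_1+e)\le g_{\hat s}(u_1)+\ell\cdot e-(4\kappa-O(\nu))|d|^2.\tag{2}$$

**Proof of (c).** Suppose $y+d\notin\operatorname{int}Y_s$. This point lies in $[-5W,5W]^J$, so it belongs to $N_s$. Therefore
$$g_s(u_1+e)\ge\psi(u_1-y+e-d)\ge g_{\hat s}(u_1)+\ell\cdot e-O(\nu^2)|d|^2 .$$
For small $\nu$, comparison with (2) forces $d=0$. Then $z'=z$, and so $s\in R$.

**Proof of (b).** Let $s\in R$. Then $g_s(u_1)\ge g_{\hat s}(u_1)$ and $\bar g_s(u_1)\ge\bar g_{\hat s}(u_1)$. Both are equalities, because $\hat s$ attains $F(u_1)$. By the choice of $u_1$, all the states of $R$ therefore share one expansion
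$$g_s(u_1+e)=g_{\hat s}(u_1)+q_0(e)+o(|e|^2).$$
The function $\psi(\cdot-y)$ touches $g_{\hat s}$ from below at $u_1$. So $q_0$ has linear part $p$, and its Hessian is at least $-\beta\,\mathrm{Id}$. The function $F-\psi(\Phi(z)-\cdot)$ touches $g_{\hat s}$ from above at $u_1$. So by (1) that Hessian is at most $(\beta+2\nu)\,\mathrm{Id}$. In particular it is bounded independently of $\nu$.

If $d$ is small and $y+d\notin\operatorname{int}Y_s$, then $g_s(u_1+d)\ge\psi(u_1-y)=g_{\hat s}(u_1)$. Hence $q_0(d)\ge-o(|d|^2)$.

If $z'\in Z_s$ is close to $z$, with $e$ and $d$ as above, then $q_0(d)=q_0(e)-\ell\cdot e+O(\nu)|d|^2$. By (2),
$$q_0(d)\le-(4\kappa-O(\nu)-o(1))|d|^2 .$$
Fix $\nu$ small enough for the earlier steps, and so that this $O(\nu)$ term is less than $\kappa/2$. Then $q(d)=q_0(d)+2\kappa|d|^2$ satisfies (b), and $\nabla q(0)=p>0$. ∎

### D.2 Proof of Lemma 7

We use two compactness facts. A compact subset of $\operatorname{int}Y_s$ lies in $Y^n_s$ for large $n$, because the sets $Y^n_s$ are increasing and downward closed. A compact set disjoint from $Z_s$ is disjoint from $Z^n_s$ for large $n$.

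Take $\rho$ small enough for (b) to hold on $|d|\le2\rho$. By (c) and the two facts, there is $\mu>0$ such that the following holds for all large $n$:

> (3) If $z+\Lambda^{-1}d\in Z^n_s$, and if $s\notin R$ or $|d|\ge\rho$, then $Y^n_s$ contains the ball of radius $\mu$ around $y+d$.

Let $\rho_1>0$ be small, and put $\eta=\kappa\rho_1^2/4$. The constants in $O(\cdot)$ will not depend on $\rho_1$ or $n$. By (b) and the two facts, we can choose $n$ so that (3) holds and, for all $s\in R$:

- every $y+d\in B\setminus Y^n_s$ with $\varphi(y+d)<\eta$ has $|d|<\rho_1$;
- every $z+\Lambda^{-1}d'\in B'\cap Z^n_s$ with $\varphi'(z+\Lambda^{-1}d')>-\eta$ has $|d'|<\rho_1$.

Let $m\in M^{Z^n}_s$ be defined by a point $z+\Lambda^{-1}d'$ and some $\Delta\in\mathcal C_s$. Put $E(o)=\Lambda\Delta(o)$. These vectors are uniformly bounded, because $Z^n\subseteq Q$. Let $u=y+d$ be any point of $B\setminus Y^n_s$ with $\varphi(u)<\eta$. Write $\tilde q=q+\frac\kappa2|\cdot|^2$, and define
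$$\Gamma=\operatorname{diag}\big(\partial_j\tilde q(d')/\partial_jq(d)\big).$$
Since $\nabla q(0)>0$, this is a positive diagonal matrix equal to $\mathrm{Id}+O(\rho_1)$. By the scaling property, $\Gamma E\in\mathcal C_s$. We show that $\Gamma E$ witnesses the definition of $m\in M^{Y^n}_s$ at $u$.

Fix an outcome $o$ and abbreviate $E(o)$ to $E$. Note that $d+\Gamma E$ is within $O(\rho_1)$ of $d'+E$.

If $s_o\notin R$ or $|d'+E|\ge\rho$, then (3) gives $u+\Gamma E\in Y^n_{s_o}$, provided $\rho_1$ is small enough.

Otherwise $s_o\in R$ and, for small $\rho_1$, we have $u+\Gamma E\in B$. Let $H$ be the Hessian of $q$. By the choice of $\Gamma$, and again for small $\rho_1$,
$$\begin{aligned}
q(d+\Gamma E)-q(d)&=\nabla\tilde q(d')\cdot E+\tfrac12(\Gamma E)^{\mathsf T}H(\Gamma E)\\
&\le\nabla\tilde q(d')\cdot E+\tfrac12E^{\mathsf T}HE+\tfrac\kappa2|E|^2\\
&=\tilde q(d'+E)-\tilde q(d')=m(o).
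\end{aligned}$$
This is the inequality $\varphi(u+\Gamma E)\le\varphi(u)+m(o)$. Hence $m\in M^{Y^n}_s$. ∎
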